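\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\div{\operatorname{div}}
\def\Id{\mathrm{Id}}
\def\d{\partial}
\def\eps{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}

\begin{document}
\title[Inhomogeneous Navier-Stokes equations beyond the exponent $2n$]
{The incompressible Navier-Stokes equations with variable density beyond the exponent $2n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence and uniqueness for the inhomogeneous Navier-Stokes equations in $\R^n$ when the initial momentum is small in the critical space $\dot B^{n/p-1}_{p,\infty}$, for \emph{every} $p\in(n,\infty)$. For such data, uniqueness had been limited to $p<2n$. The density may be discontinuous and \emph{need not be close to a constant}. Only its jumps and its oscillation at infinity have to lie below a threshold of order $1/p$, and a counterexample shows that this order is optimal for the a priori estimate. In dimension two, we obtain unique global solutions for all densities bounded above and below, and for large velocities of infinite energy. Uniqueness rests on an identity that puts the equation for the difference of two solutions in conservative form.
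\end{abstract}
\maketitle

\section*{Introduction}

This paper is concerned with the motion of a viscous incompressible fluid with variable density in $\R^n$, $n\geq2$:
\begin{equation}\label{INS}
\left\{\begin{array}{l}
\d_t\rho+\div(\rho u)=0,\\[.5ex]
\d_t(\rho u)+\div(\rho u\otimes u)-\Delta u+\nabla P=0,\\[.5ex]
\div u=0,\\[.5ex]
(\rho,\PP(\rho u))|_{t=0}=(\rho_0,m_0).
\end{array}\right.
\end{equation}
The unknowns are the density $\rho>0$, the velocity $u$ and the pressure $P$, and $\PP$ is the Leray projector. The viscosity and the reference density have been scaled to $1$. An initial velocity $u_0$ enters the weak formulation only through $m_0=\PP(\rho_0u_0)$, which we call the initial momentum.

We work in critical spaces, namely those whose norms are invariant under the scaling of the system. Our starting point is the theorem of R.~Danchin and P.B.~Mucha \cite{DM}. It provides a unique global solution, with Lipschitz dependence on the data in Lagrangian coordinates, if
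\begin{equation}\label{DM}
\|\rho_0-1\|_{\mathcal M(\dot B^{n/p-1}_{p,1})}+\|u_0\|_{\dot B^{n/p-1}_{p,1}}\leq c
\quad\hbox{and}\quad 1\leq p<2n,
\end{equation}
where $\mathcal M$ denotes the multiplier space. For $p<n$, the multiplier norm was later replaced by the $L_\infty$ norm, with uniqueness under further conditions \cite{HPZ,DW}. The work closest to ours is that of T.~Hao, F.~Shao, D.~Wei, P.~Zhang and Z.~Zhang \cite{HSWZZ}. For $n=3$, they construct a global solution if
\begin{equation}\label{H}
\|\rho_0-1\|_{L_\infty}+\|m_0\|_{\dot B^{3/p-1}_{p,\infty}}\leq c\quad\hbox{and}\quad 3<p<\infty.
\end{equation}
They prove uniqueness if $p<6$, and weak-strong uniqueness if the energy is finite. Thus the restriction $p<2n$ of \cite{DM} is still present.

Large variations of the density have been treated for more regular data. With Besov regularity for $\rho_0$, some exponents $p<6$ are allowed in \cite{AGZ}. If $\rho_0$ is only bounded above and below, global well-posedness is known for $u_0\in L_2(\R^2)$ \cite{HSWZ}, and for $u_0$ small in $\dot B^{1/2}_{2,1}(\R^3)$ \cite{Z,DW}, in $\dot H^{1/2}(\R^3)$ \cite{HSWZ} or in $\dot B^{1/2}_{2,\infty}(\R^3)$ \cite{HSWZZ}. Finally, global existence without uniqueness is obtained in \cite{HN} for finite energy velocities that are small in $BMO^{-1}(\R^3)$ and nearly constant $C^2$ densities.

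Our goal is to remove both the restriction $p<2n$ and the assumption that the density is nearly constant. A condition remains on the jumps of the density and on its behavior at infinity, and we show that the a priori estimate fails without it. In the plane, this condition disappears as $p$ tends to $2$.

\medbreak
The paper is arranged as follows. Section \ref{s:main} contains the statements and an outline of the method. The momentum equation with given density and transport field is solved in Section \ref{s:linear}, and the nonlinear problem in Section \ref{s:nonlinear}. The counterexample is built in Section \ref{s:optimal}. Properties of the flow and the identity on which uniqueness relies are proved in the Appendix.

\medbreak
\noindent{\bf Notation:} We write $X\lesssim Y$ if $X\leq CY$ with $C$ depending only on the fixed parameters. We set $(\div(v\otimes u))^i=\sum_j\d_j(v^ju^i)$ and $|(t,x)|_*=|t|^{1/2}+|x|$. Lorentz spaces are denoted by $L_{q,r}$. For Besov spaces and the dyadic blocks $\dot\Delta_j$, we follow \cite{BCD}.

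\section{Main results and principle of the proof}\label{s:main}

Fix $p\in(n,\infty)$ and put
$$\gamma:=\frac n{2p}\in\Bigl(0,\frac12\Bigr),\qquad \frac1s:=\frac12-\gamma.$$
The norm of $Y_q(\tau):=L_2(0,\tau;L_q(\R^n))$ is denoted by $\|\cdot\|_{q,\tau}$. For $0<T\leq\infty$, the space $X_p(T)$ is defined by the norm
$$\|u\|_{X_p(T)}:=\sup_{0<\tau<T}\tau^{-\gamma}\|u\|_{p,\tau}.$$
The solution space $E_p(T)$ consists of the divergence-free fields $u$ such that $tu$ belongs to $W^1_2(0,\tau;L_p)\cap L_2(0,\tau;W^2_p)$ for all $\tau<T$, vanishes at $t=0$, and satisfies
$$\|u\|_{E_p(T)}:=\sup_{0<\tau<T}\tau^{-\gamma}N_\tau(u)<\infty,\qquad
N_\tau(u):=\|\d_t(tu)\|_{p,\tau}+\|\nabla^2(tu)\|_{p,\tau}.$$
We omit $T$ if it is infinite. By a \emph{solution} of \eqref{INS} on $[0,T)$ we mean a bounded function $\rho$ and a divergence-free field $u$, belonging to $Y_p(\tau)$ for all $\tau<T$, such that
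\begin{equation}\label{weak}
\begin{aligned}
&\iint\rho\,(\d_t\phi+u\cdot\nabla\phi)\,dx\,dt=-\int\rho_0\,\phi(0)\,dx,\\
&\iint\bigl(\rho u\cdot(\d_t\varphi+u\cdot\nabla\varphi)+u\cdot\Delta\varphi\bigr)\,dx\,dt=-\langle m_0,\varphi(0)\rangle
\end{aligned}
\end{equation}
for all $\phi,\varphi\in\cC_c^\infty([0,T)\times\R^n)$ with $\div\varphi=0$. Linear equations are understood in the same way. Throughout, $m_0$ is a divergence-free tempered distribution.

For a density with $\log\rho_0\in L_\infty$, we measure the jumps and the oscillation at infinity by
$$J(\rho_0):=\inf\bigl\{\|\log\rho_0-a_0\|_{L_\infty}:\ a_0\in\cC^\infty_c(\R^n)\bigr\}.$$
Observe that $J(\rho_0)=0$ for \emph{any} positive continuous function tending to $1$ at infinity. To define the threshold for $J$, let
\begin{equation}\label{WT}
\cW f(t):=\int_{-\infty}^te^{(t-t')\Delta}\PP f(t')\,dt',\qquad \cT:=\d_t\cW.
\end{equation}
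Denoting by $\Lambda_p\geq1$ the norm of $2\cT-\Id$ on $L_2(\R;L_p(\R^n;\mathbb C^n))$, we set
$$d_p:=\log\frac{\Lambda_p+1}{\Lambda_p-1}\in(0,\infty].$$
By Lemma \ref{l:T} in the Appendix, $d_p$ is continuous in $p\in[2,\infty)$, and
\begin{equation}\label{dp}
d_p\geq c_n/p,\qquad d_2=\infty.
\end{equation}

Our main result reads as follows.

\begin{theo}\label{th:main}
Let $n\geq2$, $n<p<\infty$ and $J(\rho_0)<d_p$. There exist positive constants $c,\eta,C$, depending only on $n,p,\rho_0$, such that if
$$\|m_0\|_{\dot B^{n/p-1}_{p,\infty}}\leq c,$$
then System \eqref{INS} has a global solution with
\begin{equation}\label{bound}
\|u\|_{E_p}\leq C\|m_0\|_{\dot B^{n/p-1}_{p,\infty}}\leq\eta.
\end{equation}
On any interval $[0,T)$, it is the only solution with velocity in $E_p(T)$ and of norm at most $\eta$ in $E_p(\tau_0)$ for some $\tau_0>0$. If in addition $m_0\in\dot B^{n/p-1}_{p,1}$, then $\nabla u\in L_1(\R_+;L_\infty)$.

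If $\|\log\rho_0\|_{L_\infty}\leq d<d_p$, then the constants depend only on $n,p,d$, and:
\begin{enumerate}
\item[(i)] uniqueness holds among all solutions such that $|\log\rho|\leq d$, $u\in L_{s,\rm loc}((0,T);L_p)$ and $\|u\|_{L_{s,\infty}(0,\tau_0;L_p)}\leq\eta$ for some $\tau_0>0$;
\item[(ii)] on this set of data, the map $(\rho_0,m_0)\mapsto u$ is Lipschitz from $L_\infty\times\dot B^{n/p-1}_{p,\infty}$ to $X_p$.
\end{enumerate}
\end{theo}

There is also a local statement. Let $\cD(d,A)$ be the set of densities $\rho_0=e^{a_0+b_0}$ with
$$\|b_0\|_{L_\infty}\leq d,\qquad \|a_0\|_{C^{0,1/2}}\leq A,\qquad |\{a_0\neq0\}|\leq A,$$
where the H\"older norm includes the supremum norm.

\begin{theo}\label{th:local}
Let $n<p<\infty$, $d<d_p$, $A\geq0$ and $0<T_1<\infty$, the value $T_1=\infty$ being allowed if $A=0$. There exist $c,\eta,C>0$ with $Cc\leq\eta$, depending only on these parameters, with the following property. If $\rho_0\in\cD(d,A)$, $T\leq T_1$ and $\|e^{t\Delta}m_0\|_{X_p(T)}\leq c$, then \eqref{INS} has a unique solution with $\|u\|_{E_p(T)}\leq\eta$. It satisfies
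\begin{equation}\label{Nbound}
N_\tau(u)\leq C\|e^{t\Delta}m_0\|_{p,\tau}\quad\hbox{for all }\tau<T,
\end{equation}
and, for two such data,
\begin{equation}\label{lip}
\|u_2-u_1\|_{X_p(T)}\leq C\bigl(\|e^{t\Delta}(m_{0,2}-m_{0,1})\|_{X_p(T)}+\|\rho_{0,2}-\rho_{0,1}\|_{L_\infty}\bigr).
\end{equation}
\end{theo}

Since $\|e^{t\Delta}\dot\Delta_jm_0\|_{p,\tau}\lesssim\min(\sqrt\tau,2^{-j})\|\dot\Delta_jm_0\|_{L_p}$, Young's inequality for series gives
\begin{equation}\label{heat}
\bigl\|\bigl(\tau^{-\gamma}\|e^{t\Delta}m_0\|_{p,\tau}\bigr)_{\tau\in2^\Z}\bigr\|_{\ell_r}\lesssim\|m_0\|_{\dot B^{n/p-1}_{p,r}},\qquad1\leq r\leq\infty.
\end{equation}
Moreover $\|e^{t\Delta}m_0\|_{X_p(T)}\leq T^{1/s}\|m_0\|_{L_p}$. So Theorem \ref{th:local} applies, for small $T$, to any $m_0\in\dot B^{n/p-1}_{p,r}+L_p$ with $r<\infty$.

In the plane, no smallness is needed for the density, and the local solution is global.

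\begin{theo}\label{th:2D}
Let $n=2$ and $\|\log\rho_0\|_{L_\infty}\leq d$, with $d$ arbitrary. Let $p\in(2,4]$ satisfy $d_p>d$, as is the case for all $p$ close to $2$. There exists $c=c(p,d)>0$ such that if $\|e^{t\Delta}m_0\|_{X_p(T)}\leq c$ for some $T>0$, then \eqref{INS} has a global solution with $u\in E_p(T')$ for all finite $T'$. It is unique in the class {\rm(i)} of Theorem \ref{th:main}.
\end{theo}

Our last theorem limits the size of the jumps for which \eqref{bound} can hold. Note that \eqref{bound} controls $t^{1/2-\gamma}\|u(t)\|_{L_p}$ (see Lemma \ref{l:E}). A \emph{finite energy solution} is a couple that satisfies \eqref{weak} and the energy inequality, with $\div u=0$ and $\inf\rho_0\leq\rho\leq\sup\rho_0$, as in \cite{Lions}. Its initial velocity is the unique divergence-free $u_0\in L_2$ with $\PP(\rho_0u_0)=m_0$.

\begin{theo}\label{th:optimal}
Let $n<p\leq\infty$ and $d>d_p^*:=\log\cot(\frac\pi4-\frac\pi{2p})$. There is a density $\rho_0$, equal to $1$ outside a ball and with $\|\log\rho_0\|_{L_\infty}\leq d$, that has the following property. For every $M>0$ there is $m_0\in L_2$ with $\|m_0\|_{\dot B^{n/p-1}_{p,1}}=1$ such that all finite energy solutions $(\rho^\eps,u^\eps)$ with data $(\rho_0,\eps m_0)$ satisfy
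$$\liminf_{\eps\to0}\ \eps^{-1}\|t^{1/2-\gamma}u^\eps\|_{L_\infty(\R_+;L_p)}\geq M.$$
If $p=\infty$, then $\rho_0$ may be taken continuous.
\end{theo}

Some remarks are in order.
\begin{itemize}
\item Data satisfying \eqref{DM} with $c$ small enough are covered by Theorem \ref{th:main} with exponent $2n$, because the multiplier norm controls the $L_\infty$ norm.\footnote{Take a real Schwartz function $\psi$ with spectrum in an annulus and $\|\psi\|_{L_2}=1$. By duality, $|\langle a\psi,\psi\rangle|\lesssim\|a\|_{\mathcal M}$. The bound is unchanged if $\psi$ is replaced by $2^{jn/2}\psi(2^j(\cdot-x))$, and one lets $j\to\infty$.} We do not claim the $L_1$-in-time Besov regularity of \cite{DM} for our larger class of data.
\item For $n=3$ and nearly constant densities, the \emph{existence} part of Theorem \ref{th:main} is due to \cite{HSWZZ}. For small $c$ in \eqref{H}, the solutions built there belong to the class (i). They are therefore unique for $6\leq p<\infty$ as well.
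\item We have $d_p^*\sim\pi/p$ as $p\to\infty$, to be compared with \eqref{dp}. We do not know the exact threshold. Vacuum and, for $n\geq3$, arbitrarily large jumps are not covered here. They are allowed in the $\dot B^{1/2}_{2,\infty}$ theory of \cite{HSWZZ}.
\end{itemize}

Here are some consequences in terms of the initial velocity. The last one extends to arbitrary densities a result of \cite{GMO} on homogeneous fluids.

\begin{cor}\label{cor}
Let $\log\rho_0\in L_\infty$, $\div u_0=0$ and $m_0=\PP(\rho_0u_0)$. System \eqref{INS} has a global solution, unique in the above sense, in each of the following cases:
\begin{enumerate}
\item[(a)] $\rho_0=\bar\rho_0(1+\sigma1_{\Omega_0})$, where $\bar\rho_0$ is positive, continuous and tends to $1$ at infinity, $\Omega_0$ is bounded and measurable, $|\log(1+\sigma)|<2d_p$ for some $p>n$, and $u_0$ is small in $L_{n,\infty}$;
\item[(b)] $n=2$ and $u_0\in L_2+L_p$, with $p$ as in Theorem \ref{th:2D};
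\item[(c)] $n=2$ and $u_0$ is given by the Biot-Savart law from a finite measure $\omega_0$ whose atomic part is small.
\end{enumerate}
In case {\rm(a)}, if also $m_0\in\dot B^{n/p-1}_{p,1}$, then the flow preserves $C^1$ regularity of $\d\Omega_0$.
\end{cor}

We now explain the method. As in \cite{HSWZZ}, we first bound $u$ from the conservative form of the momentum equation, and then apply maximal regularity to $tu$. Two more ingredients are needed.

The first one concerns the difference $(\delta\rho,\delta u)$ of two solutions. The usual equation for $\delta u$ contains terms like $\rho\,\delta u\cdot\nabla u$. Their $L_{p/2}$ norm behaves as $t^{n/p-3/2}$, which is integrable at $0$ only if $p<2n$. As in \cite{DW,HSWZ,HSWZZ}, we measure $\delta\rho$ in a negative Sobolev norm. However, we select a particular field $Z$ with $\delta\rho=\div Z$, namely the one which is transported and stretched by the flow. For this choice, Identity \eqref{magic} shows that \emph{all} the source terms combine into $\d_tF+\div G$, where $F$ has the size of a velocity and $\|G\|_{L_{p/2}}$ behaves as $t^{n/p-1}$. This is integrable for every finite $p$, and yields a contraction in Eulerian coordinates.

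The second ingredient is an estimate for the Stokes system with a density that is far from constant. Since $\|\nabla u\|_{L_\infty}$ only decays as $1/t$, the modulus of continuity of the large part of the density deteriorates, and the estimate loses a small power of time. We recover this loss from the fact that the large part occupies a set of fixed measure.

\section{The linear theory}\label{s:linear}

We begin with elementary properties of $E_p(T)$.

\begin{lem}\label{l:E}
For $u,v\in E_p(T)$ and $t,\tau\in(0,T)$, we have
\begin{gather}
\|u(t)\|_{L_p}\leq t^{\gamma-1/2}\|u\|_{E_p(T)},\qquad\|u(t)\|_{L_\infty}\lesssim t^{-1/2}\|u\|_{E_p(T)},\label{E1}\\
\|u\|_{p,\tau}+\|t\d_tu\|_{p,\tau}+\|t^{1/2+\gamma}\nabla u\|_{L_2(0,\tau;L_\infty)}\lesssim N_\tau(u),\label{E2}\\
\|t\,v\cdot\nabla u\|_{p,\tau}\lesssim\|v\|_{E_p(\tau)}N_\tau(u),\qquad
\int_{\tau/2}^\tau\|\nabla u\|_{L_\infty}dt\lesssim\tau^{-\gamma}N_\tau(u).\label{E3}
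\end{gather}
In \eqref{E2} and \eqref{E3}, it is enough that $N_\tau(u)$ be finite and that $tu$ vanish at $t=0$.
\end{lem}

\begin{proof}
Let $w=tu$. For \eqref{E1}, apply the Cauchy-Schwarz inequality to
$$w(t)=\int_0^t\d_tw\,dt'=\int_0^te^{(t-t')\Delta}(\d_tw-\Delta w)\,dt',$$
using $\|e^{t\Delta}\|_{L_p\to L_\infty}\lesssim t^{-\gamma}$. Hardy's inequality bounds $u=w/t$, and hence $t\d_tu=\d_tw-u$, in $Y_p(\tau)$. By the Gagliardo-Nirenberg inequality,
$$t^{1/2+\gamma}\|\nabla u\|_{L_\infty}\lesssim\|u\|_{L_p}^{1/2-\gamma}\|\nabla^2w\|_{L_p}^{1/2+\gamma}.$$
This gives \eqref{E2}, and \eqref{E3} follows from H\"older's inequality.
\end{proof}

In particular, $E_p(T)\hookrightarrow L_{s,\infty}(0,T;L_p)\hookrightarrow X_p(T)$ uniformly in $T$, and the first embedding has norm at most $1$.

\subsection{The Stokes system with rough density}

The operators in \eqref{WT} are causal. Extending functions by zero, we may thus let them act on $Y_q(\tau)$. Maximal regularity reads
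\begin{equation}\label{MR}
\|\d_t\cW f\|_{q,\tau}+\|\nabla^2\cW f\|_{q,\tau}\lesssim\|f\|_{q,\tau},\qquad1<q<\infty,
\end{equation}
uniformly in $\tau$. Given a bounded function $\rho(t,x)$, define
$$\cA_\rho f:=f+(\rho-1)\cT f,\qquad\cA'_\rho f:=f+\cT((\rho-1)f).$$
Let $w\in W^1_2(0,\tau;L_q)\cap L_2(0,\tau;W^2_q)$ be divergence-free with $w(0)=0$, and let $\nabla Q\in Y_q(\tau)$. Setting $f=\d_tw-\Delta w+\nabla Q$, we see that
\begin{equation}\label{strong}
\rho\d_tw-\Delta w+\nabla Q=g\iff(w,\nabla Q)=(\cW f,f-\PP f)\ \hbox{ with }\ \cA_\rho f=g.
\end{equation}

\begin{prop}\label{p:stokes}
Let $p\leq p_1<\infty$, $d<\min(d_p,d_{p_1})$, $A\geq0$ and $0<\ell\leq1$. Assume that $\rho=e^{a+b}$ on $(0,\tau)\times\R^n$, where
$$|b|\leq d,\quad|a|\leq A,\quad\sup_t|\{a(t,\cdot)\neq0\}|\leq A,\quad|a(z)-a(z')|\leq A\Bigl(\frac{|z-z'|_*}\ell\Bigr)^{1/4}.$$
Then $\cA_\rho$ and $\cA'_\rho$ are invertible on $Y_p(\tau)$, and for $g\in Y_p(\tau)\cap Y_{p_1}(\tau)$,
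\begin{equation}\label{inv}
\|\cA_\rho^{-1}g\|_{p,\tau}+\|(\cA'_\rho)^{-1}g\|_{p,\tau}\leq C\bigl(\|g\|_{p,\tau}+\ell^{-n/2}\|g\|_{p_1,\tau}\bigr),
\end{equation}
with $C$ depending only on $n,p,p_1,d,A$.
\end{prop}

\begin{proof}
If $\cA_\rho$ is invertible, then $\cA'_\rho$ has inverse $\Id-\cT\cA_\rho^{-1}(\rho-1)$. So we only consider $\cA_\rho$.

\emph{Step 1: moderate oscillation.} Let $q\geq2$, and let $\varrho$ be any measurable function with $|\log(\varrho/k)|\leq d'<d_q$ for some constant $k>0$. Let $\cT_k$ be the multiplier with symbol $\frac{ik\omega}{ik\omega+|\xi|^2}\PP(\xi)$. It is conjugate to $\cT=\cT_1$ by a time dilation. Comparing symbols gives $\cT_k\cA_k=k\cT$, whence
$$\cA_\varrho=\Bigl(\Id+\bigl(\tfrac\varrho k-1\bigr)\cT_k\Bigr)\cA_k
=\frac{\varrho+k}{2k}\Bigl(\Id+\frac{\varrho-k}{\varrho+k}(2\cT_k-\Id)\Bigr)\cA_k.$$
Here $\cA_k^{-1}=\Id+(k^{-1}-1)\cT_k$, and $|\frac{\varrho-k}{\varrho+k}|\leq\tanh(d'/2)<1/\Lambda_q$. So $\cA_\varrho$ is inverted on $Y_q(\tau)$ by a Neumann series, which is the same for all such $q$. The bound depends only on $n,q,k,d'$. For $q=2$, every finite $d'$ is allowed. This type of argument goes back to \cite{Meyers}, and was used for parabolic systems with rough density in \cite{DM2}.

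\emph{Step 2: localization.} We claim that
\begin{equation}\label{garding}
\|f\|_{p,\tau}\lesssim\|\cA_\rho f\|_{p,\tau}+\ell^{-n/2}\|f\|_{2,\tau}\quad\hbox{for }f\in Y_p(\tau)\cap Y_2(\tau).
\end{equation}
Fix $d'\in(d,d_p)$. Take a finite smooth partition of unity $(\phi_j)$ on $[-A,A]$, with $\phi_j$ supported within distance $d'-d$ of a point $a_j\in[-A,A]$. Put $\chi_j=\phi_j(a)$. Let $\rho_j$ be equal to $\rho$ where $\chi_j\neq0$, and to $e^{a_j}$ elsewhere. Step 1 applies to $\rho_j$ with $k=e^{a_j}$, and
$$\cA_{\rho_j}(\chi_jf)=\chi_j\cA_\rho f+(\rho_j-1)[\cT,\chi_j]f.$$
Choose $q\in(2,p)$ with $\sigma:=n/q-n/p<1/4$, and define $r$ by $n/r=n-\sigma$. By Lemma \ref{l:T}, $|[\cT,\chi_j]f|\lesssim k_1*_x|f|+k_2*_{t,x}|f|$, where
$$k_1(x)=\frac{\min(1,(|x|/\ell)^{1/4})}{|x|^n},\qquad k_2(z)=\frac{\min(1,(|z|_*/\ell)^{1/4})}{|z|_*^{n+2}}.$$
We have $\|k_1\|_{L_r}\lesssim\ell^{-\sigma}$ and $\|k_2(t)\|_{L_r}\lesssim|t|^{-1-\sigma/2}\min(1,(|t|/\ell^2)^{1/8})$, so that $\|k_2\|_{L_1(\R;L_r)}\lesssim\ell^{-\sigma}$. Young's inequality and summation over $j$ give
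$$\|f\|_{p,\tau}\lesssim\|\cA_\rho f\|_{p,\tau}+\ell^{-\sigma}\|f\|_{q,\tau}.$$
If $1/q=\vartheta/2+(1-\vartheta)/p$, the last term is at most $(\ell^{n/p-n/2}\|f\|_{2,\tau})^\vartheta\|f\|_{p,\tau}^{1-\vartheta}$. This proves \eqref{garding}.

\emph{Step 3: conclusion.} Write $\cA_\rho=\cA_{e^b}+\zeta\cT$ with $\zeta=\rho-e^b$. At each time, $\zeta$ vanishes outside a set of measure at most $A$. So multiplication by $\zeta$ maps both $Y_p(\tau)$ and $Y_{p_1}(\tau)$ into $Y_2(\tau)\cap Y_p(\tau)$. Let $f\in Y_p(\tau)$ satisfy $\cA_\rho f=g$, and put $f_1=\cA_{e^b}^{-1}g$. Then
$$f_2:=f-f_1=-\cA_{e^b}^{-1}(\zeta\cT f)\in Y_2(\tau)\cap Y_p(\tau),\qquad\cA_\rho f_2=-\zeta\cT f_1.$$
By Step 1, $\|f_1\|_{p,\tau}\lesssim\|g\|_{p,\tau}$, and the norm of $\zeta\cT f_1$ in $Y_2(\tau)\cap Y_p(\tau)$ is $\lesssim\|g\|_{p_1,\tau}$. Step 1 with $q=2$ then gives $\|f_2\|_{2,\tau}\lesssim\|g\|_{p_1,\tau}$, and \eqref{garding} gives $\|f_2\|_{p,\tau}\lesssim\ell^{-n/2}\|g\|_{p_1,\tau}$.

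We have obtained \eqref{inv} as an a priori estimate. With $p_1=p$, it holds uniformly along the path $e^{\theta a+b}$, $0\leq\theta\leq1$. Invertibility follows by the method of continuity.
\end{proof}

\subsection{The linearized momentum equation}

We say that $\rho$ is \emph{$K$-admissible} on $(0,T)$ if $0\leq\rho\leq K$ and if $\cA_\rho$, $\cA_\rho'$ have inverses of norm at most $K$ on $Y_p(\tau)$ for all $\tau<T$. Define
$$\cB G(t):=\int_0^te^{(t-t')\Delta}\PP\div G(t')\,dt'.$$
Recall that $\|e^{t\Delta}\PP\div\|_{L_{p/2}\to L_p}\lesssim t^{-1/2-\gamma}$. By the H\"older and Young inequalities in Lorentz spaces \cite{ON}, the product maps $L_{s,\infty}\times L_2$ into $L_{1/(1-\gamma),2}$, and convolution with $|t|^{-1/2-\gamma}$ maps the latter space into $L_2(\R)$. Hence
\begin{equation}\label{B}
\|\cB(f\otimes g)\|_{p,\tau}\lesssim\|f\|_{L_{s,\infty}(0,\tau;L_p)}\|g\|_{p,\tau}.
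\end{equation}

\begin{prop}\label{p:lin}
Given $K$, there exist $\eta,C>0$ with the following properties. Let $\rho$ be $K$-admissible on $(0,T)$, let $\|v\|_{L_{s,\infty}(0,T;L_p)}\leq\eta$ and $\tau<T$. Assume that $G\in L_1(0,\tau;L_{p/2})$ and that $e^{t\Delta}m_0$, $F$, $\cB G$ are in $Y_p(\tau)$. Then
\begin{equation}\label{lin}
\begin{gathered}
\d_t(\rho u+F)+\div(\rho v\otimes u+G)-\Delta u+\nabla P=0,\\
\div u=0,\qquad\PP(\rho u+F)|_{t=0}=m_0
\end{gathered}
\end{equation}
has a unique solution in $Y_p(\tau)$, and
\begin{equation}\label{lin1}
\|u\|_{p,\tau}\leq C\bigl(\|e^{t\Delta}m_0\|_{p,\tau}+\|F\|_{p,\tau}+\|\cB G\|_{p,\tau}\bigr).
\end{equation}
If moreover $F=G=0$, $\|v\|_{E_p(T)}\leq\eta$ and $\d_t\rho+\div(\rho v)=0$, then $tu$ vanishes at $t=0$ and
\begin{equation}\label{lin2}
N_\tau(u)\leq C\|e^{t\Delta}m_0\|_{p,\tau}.
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\rho=1$ and $v=0$. Since $\PP F-\cT F=-\Delta\cW F$, the field $e^{t\Delta}m_0-\cT F-\cB G$ solves \eqref{lin}. It is the only solution in $L_1(0,\tau;L_p)$. Indeed, the curl of the difference of two solutions solves the heat equation with zero data, and an $L_p$ field with zero curl and divergence vanishes.

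Apply this with $F+(\rho-1)u$ and $G+\rho v\otimes u$ in place of $F$ and $G$. We find that, in general, \eqref{lin} is equivalent to
\begin{equation}\label{mild}
\cA'_\rho u+\cB(\rho v\otimes u)=e^{t\Delta}m_0-\cT F-\cB G.
\end{equation}
By \eqref{B}, the operator on the left is invertible if $K^2\eta$ is small. This proves the first part.

For the second part, we solve
$$\rho(\d_tw+v\cdot\nabla w)-\Delta w+\nabla Q=\rho u,\qquad\div w=0,\qquad w(0)=0.$$
By \eqref{strong}, this amounts to taking $w=\cW f$ with $\cA_\rho f+\rho v\cdot\nabla\cW f=\rho u$. From \eqref{E3} and \eqref{MR} we get $\|v\cdot\nabla\cW f\|_{p,\tau}\lesssim\eta\|f\|_{p,\tau}$. So, for small $\eta$, there is a solution with $N_\tau(w/t)\lesssim\|u\|_{p,\tau}$. As $w$ is locally in $W^1_2$ in space-time, the equation for $\rho$ gives
$$\d_t(\rho w)+\div(\rho v\otimes w)-\Delta w+\nabla Q=\rho u,$$
with zero initial momentum. Testing \eqref{lin} with $t\varphi$ shows that $tu$ solves the same problem. By the first part, $w=tu$, and \eqref{lin2} follows from \eqref{lin1}.
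\end{proof}

\section{The inhomogeneous Navier-Stokes equations}\label{s:nonlinear}

If $v$ is small in $E_p(T)$, Lemmas \ref{l:flow} and \ref{l:magic} show that the equation $\d_t\rho+\div(\rho v)=0$ has a unique bounded solution with datum $\rho_0\in L_\infty$. It is $\rho_0\circ\Psi_t$, where $\Psi_t$ is the backward flow of $v$.

\subsection{Stability estimates}

The following estimate gives contraction, uniqueness and Lipschitz dependence. We write $\delta f=f_2-f_1$.

\begin{prop}\label{p:stab}
Given $K$, there exist $\eta,C>0$ with the following property. For $i=1,2$, let $v_i$ be divergence-free, let $\rho_i$ be a bounded solution of $\d_t\rho_i+\div(\rho_iv_i)=0$ with datum $\rho_{0,i}$, and let $u_i$ solve \eqref{lin} on $[0,T)$ with $(\rho,v,m_0)=(\rho_i,v_i,m_{0,i})$ and $F=G=0$. Assume that $\rho_2$ is $K$-admissible, $u_1\in E_p(T)$, and
$$\|v_1\|_{E_p(T)}\leq\eta,\qquad\|v_2\|_{L_{s,\infty}(0,T;L_p)}\leq\eta.$$
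Then
$$\|\delta u\|_{X_p(T)}\leq C\|e^{t\Delta}\delta m_0\|_{X_p(T)}+C\|u_1\|_{E_p(T)}\bigl(\|\delta v\|_{X_p(T)}+\|\delta\rho_0\|_{L_\infty}\bigr).$$
\end{prop}

\begin{proof}
Write $Df=\d_tf+\div(v_1f)$, acting on each component, and $\dot u_1=\d_tu_1+v_1\cdot\nabla u_1$. Split $\delta\rho=r+\theta$, where $Dr=0$ and $r(0)=\delta\rho_0$. Then $|r|\leq\|\delta\rho_0\|_{L_\infty}$ and
$$D\theta=\div g,\qquad\theta(0)=0,\qquad g:=-\rho_2\,\delta v.$$
Lemma \ref{l:magic} provides a field $Z$ such that $\theta=\div Z$ and
\begin{gather}
\|Z(t)\|_{L_p}\lesssim t^{1/2+\gamma}\|\delta v\|_{X_p(T)},\label{Z}\\
D(\theta u_1+Z\cdot\nabla u_1)=\div(Z\otimes\dot u_1+g\otimes u_1).\label{id}
\end{gather}
Put
$$F:=ru_1-Z\cdot\nabla u_1,\qquad G:=v_1\otimes F+(Z/t)\otimes(t\dot u_1).$$
By \eqref{Z} and \eqref{E2},
$$\|F\|_{p,\tau}\lesssim\bigl(\|\delta\rho_0\|_{L_\infty}+\|\delta v\|_{X_p(T)}\bigr)N_\tau(u_1).$$
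Next, $\|Z/t\|_{L_{s,\infty}(0,T;L_p)}\lesssim\|\delta v\|_{X_p(T)}$ by \eqref{Z}, and $\|t\dot u_1\|_{p,\tau}\lesssim N_\tau(u_1)$ by Lemma \ref{l:E}. Hence $G\in L_1(0,\tau;L_{p/2})$, and by \eqref{B}, $\cB G$ obeys the same bound as $F$.

These bounds also show that the functions being differentiated in \eqref{id} are locally integrable up to $t=0$. In addition,
$$\theta u_1+Z\cdot\nabla u_1=\div(Z\otimes u_1)\quad\hbox{and}\quad\|(Z\otimes u_1)(t)\|_{L_{p/2}}=O(t^{2\gamma}).$$
By a cut-off in time, \eqref{id} therefore holds against test functions on $[0,T)\times\R^n$, with no initial term.

Subtracting the two momentum equations gives
$$\d_t(\rho_2\delta u)+\div(\rho_2v_2\otimes\delta u)-\Delta\delta u+\nabla\delta P=\div(g\otimes u_1)-D(\theta u_1)-D(ru_1).$$
By \eqref{id}, the right-hand side equals $-DF-\div(Z\otimes\dot u_1)=-\d_tF-\div G$. So $\delta u$ solves \eqref{lin} with $(\rho,v,m_0)=(\rho_2,v_2,\delta m_0)$, and \eqref{lin1} completes the proof.
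\end{proof}

\subsection{Proof of the local result}

Let $\rho_0=e^{a_0+b_0}\in\cD(d,A)$, let $0<\nu\leq1/4$, and assume that $\|v\|_{E_p(\tau)}\leq\eta_\nu$, with $\eta_\nu$ as in Lemma \ref{l:flow}. The map $\Psi_t$ preserves the measure and satisfies \eqref{holder}. So $\rho=\rho_0\circ\Psi_t$ fulfills the assumptions of Proposition \ref{p:stokes}, with $2A$ in place of $A$ and
\begin{equation}\label{ell}
\ell=(1+\tau)^{-2\nu}\qquad(\hbox{or }\ \ell=1\ \hbox{ if }A=0).
\end{equation}
Taking $\nu=1/4$ and $p_1=p$, we obtain $K=K(n,p,d,A,T_1)$ such that $\rho$ is $K$-admissible on $(0,T)$ whenever $\|v\|_{E_p(T)}\leq\eta_{1/4}$.

Fix $\eta\leq\eta_{1/4}$ and $C$ for which Propositions \ref{p:lin} and \ref{p:stab} hold, with $C\eta\leq1/2$, and put $c=\eta/C$. The closed ball of radius $\eta$ in $E_p(T)$ is complete for the distance of $X_p(T)$, by weak compactness and lower semicontinuity of $N_\tau$. To $v$ in this ball, associate the solution $u$ of \eqref{lin} with $\rho=\rho_0\circ\Psi_t$ and $F=G=0$. By \eqref{lin2}, this map preserves the ball. By Proposition \ref{p:stab}, it is $1/2$-Lipschitz for the distance of $X_p(T)$.

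Its fixed point is the unique solution of \eqref{INS} in the ball, and satisfies \eqref{Nbound}. Proposition \ref{p:stab} with $v_i=u_i$ gives \eqref{lip}. Theorem \ref{th:local} is proved.

\subsection{Uniqueness and continuation}\label{ss:uniq}

Assume that $J(\rho_0)<d_p$. Fix a decomposition $\log\rho_0=a_0+b_0$ with $a_0\in\cC_c^\infty$ and $\|b_0\|_{L_\infty}\leq d<d_p$, so that $\rho_0\in\cD(d,A)$ for some $A$. In the setting of (i), we take $a_0=0$ and $A=0$.

Let $(\rho_1,u_1)$ be a solution with $u_1\in E_p(T)$ and $\|u_1\|_{E_p(\tau_0)}\leq\eta$. Let $(\rho_2,u_2)$ be a solution with the same data, in either uniqueness class of Theorem \ref{th:main}. We may assume that $\tau_0\leq T_1$ is the same for both. Then $\rho_2$ is $K$-admissible on $(0,\tau_0)$. For the first class this was shown above, and for the class (i) it is Proposition \ref{p:stokes} with $a=0$. Proposition \ref{p:stab} yields
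$$\|\delta u\|_{X_p(\tau_0)}\leq\tfrac12\|\delta u\|_{X_p(\tau_0)}<\infty.$$
So the velocities, and hence the densities, agree on $(0,\tau_0)$.

Suppose that they agree on $(0,t_0)$, with $0<t_0<T$. By \eqref{weak}, both couples solve \eqref{INS} from time $t_0$ with data $(\rho_1,\PP(\rho_1u_1))(t_0)$. We have $\rho_1(t_0)\in\cD(d,A')$ for some $A'$. This follows from \eqref{holder}, since $a_0$ is Lipschitz and so is the flow between two positive times. As $h\to0$, the norm of $u_1(t_0+\cdot)$ in $E_p(h)$ is $O(h^{1/s})$, and that of $u_2(t_0+\cdot)$ tends to $0$ in $E_p(h)$ or in $L_s(0,h;L_p)$. The above argument thus applies again from $t_0$. This proves uniqueness on $[0,T)$.

Let $T^*$ be the supremum of the times $T$ such that the local solution extends with $u\in E_p(T)$. We have the following criterion:
\begin{equation}\label{cont}
\begin{array}{c}
\hbox{if $T^*<\infty$, then, as $t\to T^*$, either $\|u(t)\|_{L_p}$ is unbounded}\\
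\hbox{or $\rho(t)$ does not remain in a fixed class $\cD(d,A')$.}
\end{array}
\end{equation}
Otherwise, Theorem \ref{th:local} would provide a solution from any time $t_0$ close to $T^*$, with a lifespan independent of $t_0$. By uniqueness, it would agree with $(\rho,u)$ on the common interval and extend it beyond $T^*$.

\subsection{Proof of Theorem \ref{th:main}}

Write $\|m_0\|$ for the norm in $\dot B^{n/p-1}_{p,\infty}$. If $A=0$, then global existence, \eqref{bound} and (ii) follow from \eqref{heat} and Theorem \ref{th:local} with $T=\infty$.

In the general case, choose $p_1>p$ such that $d<d_{p_1}$, and set
$$\gamma_1=\frac n{2p_1},\qquad\beta=\frac{\gamma-\gamma_1}2,\qquad\nu=\frac\beta n.$$
Let $1\leq\tau<T^*$, and assume that $M(\tau):=\|u\|_{E_p(\tau)}\leq\eta'$, where $\eta'\leq\min(1,\eta_\nu)$ is to be fixed. By \eqref{ell}, Inequality \eqref{inv} holds with $\ell^{-n/2}\lesssim\tau^\beta$.

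The field $\nabla P=\Delta u-\rho(\d_tu+u\cdot\nabla u)$ satisfies $t\nabla P\in Y_p(\tau)$. So \eqref{mild} and \eqref{strong} give
$$\cA'_\rho u=g_1:=e^{t\Delta}m_0-\cB(\rho u\otimes u),\qquad
tu=\cW\cA_\rho^{-1}g_2,\quad g_2:=\rho u-t\rho u\cdot\nabla u.$$
By \eqref{B} and Lemma \ref{l:E},
$$\|g_1\|_{p,\tau}\lesssim\|e^{t\Delta}m_0\|_{p,\tau}+\eta'N_\tau(u),\qquad
\|g_2\|_{p,\tau}\lesssim\|u\|_{p,\tau}+\eta'N_\tau(u).$$
In $L_{p_1}$, the same terms grow more slowly. Interpolating in \eqref{E1}, and summing \eqref{E2} over dyadic time intervals, we find
$$\|u(t)\|_{L_{p_1}}\lesssim M(\tau)\,t^{\gamma_1-1/2}\quad(t<\tau),\qquad
\|t^{1/2+\gamma_1}\nabla u\|_{L_2(0,\tau;L_\infty)}\lesssim M(\tau)\,\tau^{\gamma_1}.$$
Since $\dot B^{n/p-1}_{p,\infty}\hookrightarrow\dot B^{n/p_1-1}_{p_1,\infty}$, Inequalities \eqref{heat} and \eqref{B} with exponent $p_1$ yield
$$\|g_1\|_{p_1,\tau}+\|g_2\|_{p_1,\tau}\lesssim\tau^{\gamma_1}\bigl(\|m_0\|+M(\tau)\bigr).$$
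Now apply \eqref{inv} to $g_1$ and to $g_2$, use \eqref{MR}, and fix $\eta'$ small enough to absorb $\eta'N_\tau(u)$. As $\beta+\gamma_1-\gamma=-\beta$, we obtain
\begin{equation}\label{large}
\tau^{-\gamma}N_\tau(u)\leq C_1\tau^{-\gamma}\|e^{t\Delta}m_0\|_{p,\tau}+C_1\tau^{-\beta}\bigl(\|m_0\|+M(\tau)\bigr),
\end{equation}
where $C_1$ and $\eta'$ depend only on $n,p,p_1,d,A$.

Choose $T_1\geq1$ such that $C_1T_1^{-\beta}\leq1/2$. If $\|m_0\|$ is small, Theorem \ref{th:local} gives $T^*\geq T_1$ and $M(T_1)\lesssim\|m_0\|$. Using \eqref{large} for $\tau\geq T_1$, we deduce that
$$M(T)\leq\eta'\ \Longrightarrow\ M(T)\leq C_2\|m_0\|+\tfrac12M(T)\qquad(T_1\leq T<T^*).$$
The function $M$ is continuous. So $M(T)\leq2C_2\|m_0\|$ for all $T<T^*$, provided $\|m_0\|$ is small enough. If $T^*$ were finite, \eqref{E1} and \eqref{holder} would contradict \eqref{cont}. Hence the solution is global and satisfies \eqref{bound}.

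Finally, if $m_0\in\dot B^{n/p-1}_{p,1}$, then \eqref{Nbound}, \eqref{large} and \eqref{heat} show that $\sum_{\tau\in2^\Z}\tau^{-\gamma}N_\tau(u)$ is finite. By \eqref{E3}, $\nabla u\in L_1(\R_+;L_\infty)$. \qed

\subsection{The two-dimensional case}

We prove Theorem \ref{th:2D}. Local existence and uniqueness have been established, so by \eqref{cont} it suffices to bound $\|u(t)\|_{L_p}$ near $T^*$, assuming that $T^*<\infty$. As in \cite{GP} for constant density, we split off a part of finite energy. Here the other part has to solve the Stokes system with the true density.

Move the origin of time to an instant at which $u\in W^2_p$. Since $|\log\rho|\leq d$, the operator $\cA_\rho$ is invertible on $Y_p(T^*)$. The field $z:=u(0)+\cW\cA_\rho^{-1}\Delta u(0)$ belongs to $W^1_2(0,T^*;L_p)\cap L_2(0,T^*;W^2_p)$ and solves $\rho\d_tz-\Delta z+\nabla Q=0$. By embedding,
$$z\in L_\infty(0,T^*;L_p\cap L_\infty),\qquad\nabla z\in L_2(0,T^*;L_p\cap L_\infty).$$
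As $p\leq4$, we get $z\cdot\nabla z\in Y_2(T^*)$. Likewise, $u\cdot\nabla u\in Y_2(\tau)\cap Y_p(\tau)$ for $\tau<T^*$.

By \eqref{strong}, $w:=u-z=-\cW\cA_\rho^{-1}(\rho u\cdot\nabla u)$. Step 1 of the proof of Proposition \ref{p:stokes} shows that $w\in W^1_2(0,\tau;L_2)\cap L_2(0,\tau;W^2_2)$, and that the corresponding pressure gradient $\nabla\Pi$ is in $Y_2(\tau)$. This justifies energy estimates for
$$\rho(\d_tw+u\cdot\nabla w)-\Delta w+\nabla\Pi=g:=-\rho(w+z)\cdot\nabla z,\qquad w(0)=0.$$
Testing with $w$ gives
$$\frac d{dt}\|\sqrt\rho\,w\|_{L_2}^2+2\|\nabla w\|_{L_2}^2\lesssim\|\nabla z\|_{L_\infty}\|w\|_{L_2}^2+\|z\cdot\nabla z\|_{L_2}\|w\|_{L_2}.$$
Hence $w\in L_\infty(0,T^*;L_2)$ and $\nabla w,g\in Y_2(T^*)$. Next, test with $\d_tw$ and use $\Delta w=\PP(\rho\d_tw+\rho u\cdot\nabla w-g)$. By Ladyzhenskaya's inequality, we get for some $c>0$
$$\frac d{dt}\|\nabla w\|_{L_2}^2+c\|\nabla^2w\|_{L_2}^2\lesssim\|g\|_{L_2}^2+\|z\|_{L_\infty}^2\|\nabla w\|_{L_2}^2+\|w\|_{L_2}\|\nabla w\|_{L_2}^2\|\nabla^2w\|_{L_2}.$$
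The Young and Gronwall inequalities yield $w\in L_\infty(0,T^*;W^1_2)$. Therefore $u=z+w$ is bounded in $L_p$. \qed

\subsection{Proof of Corollary \ref{cor}}

In case (a), $J(\rho_0)\leq\frac12|\log(1+\sigma)|<d_p$, and $m_0$ is small in $L_{n,\infty}\hookrightarrow\dot B^{n/p-1}_{p,\infty}$. If $m_0\in\dot B^{n/p-1}_{p,1}$, then $u\in L_1(0,T;C^1_b)$ for all finite $T$, so the flow consists of $C^1$ diffeomorphisms. In case (b), use $L_2\hookrightarrow\dot B^{2/p-1}_{p,2}$ and Theorem \ref{th:2D}.

In case (c), we have $\|e^{t\Delta}m_0\|_{L_p}\lesssim\|k_t*|\omega_0|\|_{L_p}$, where $k_t=(\sqrt t+|x|)^{-1}$ and $\|k_t\|_{L_p}=Ct^{\gamma-1/2}$. Let $\mu$ be the non-atomic part of $|\omega_0|$. Splitting $k_t$ at $|x|=R\sqrt t$ gives
$$t^{1/2-\gamma}\|k_t*\mu\|_{L_p}\lesssim R^{2/p-1}\mu(\R^2)+\bigl(R^2\mu(\R^2)\bigr)^{1/p}\sup_x\mu\bigl(B(x,R\sqrt t)\bigr)^{1-1/p}.$$
Letting $t\to0$ and then $R\to\infty$, we see that only the atoms contribute to $\lim_{T\to0}\|e^{t\Delta}m_0\|_{X_p(T)}$. So Theorem \ref{th:2D} applies. \qed

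\section{Optimality of the condition on the density}\label{s:optimal}

This section is devoted to Theorem \ref{th:optimal}. We combine the classical checkerboard singularity for elliptic equations (see \cite{PS}) with the creation of low frequencies by an oscillating density and an oscillating velocity. The latter mechanism was used in \cite{Wan} to prove norm inflation in terms of $u_0$. Here it is the momentum that has to be small. We write $\|\cdot\|_B$ for the norm of $\dot B^{n/p-1}_{p,1}$.

\subsubsection*{Step 1: a stationary example}

We claim that for every $\vartheta>0$ there exist $\bar\rho-1,V,Q\in\cC_c^\infty(\R^n)$ such that
\begin{equation}\label{VH}
|\log\bar\rho|\leq d_p^*,\qquad\div V=0,\qquad\|V\|_{L_p}=1,\qquad\|\bar\rho V-\nabla Q\|_{L_p}\leq\vartheta^2.
\end{equation}
Let $\alpha=1-2/p$ and $k=\cot(\alpha\pi/4)=e^{d_p^*}$. In polar coordinates $(r,\theta)$ for $(x_1,x_2)$, with $\theta'=\theta-\pi/2$, define
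$$(\bar\rho,Q_0,\psi)=\begin{cases}
\bigl(k^{-1},\ r^\alpha\cos\alpha\theta,\ kr^\alpha\sin\alpha\theta\bigr)&\hbox{if }|\theta|<\pi/4,\\
\bigl(k,\ -kr^\alpha\sin\alpha\theta',\ r^\alpha\cos\alpha\theta'\bigr)&\hbox{if }|\theta'|<\pi/4.
\end{cases}$$
Extend $\bar\rho$ as an even function, and $Q_0,\psi$ as odd functions. Then $Q_0$ and $\psi$ are continuous across the diagonals, and the Cauchy-Riemann equations give $\bar\rho\,(\d_2\psi,-\d_1\psi)=\nabla Q_0$.

Take nonzero test functions $\chi_0,\chi_1$, and put $\chi=\chi_0(L^{-1}\log r)\,\chi_1((x_3,\dots,x_n)/L')$, with no second factor if $n=2$. Let
$$V=(\d_2(\chi\psi),-\d_1(\chi\psi),0,\dots,0),\qquad Q=\chi Q_0.$$
Then $|\bar\rho V-\nabla Q|\lesssim r^\alpha|\nabla\chi|$ and $|V|\geq cr^{-2/p}|\chi|-Cr^\alpha|\nabla\chi|$. Using $\log r$ as a variable, we find that, for large $L$,
$$\limsup_{L'\to\infty}\frac{\|\bar\rho V-\nabla Q\|_{L_p}}{\|V\|_{L_p}}\lesssim\frac1L.$$
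If $p=\infty$, then $\bar\rho=1$ and all these functions are smooth. If $p<\infty$, set $\bar\rho=1$ outside a large ball, and mollify $\bar\rho$, $\chi\psi$ and $\chi Q_0$. The above ratio changes arbitrarily little. Normalizing $(V,Q)$ gives \eqref{VH}.

\subsubsection*{Step 2: adding oscillations}

We now cancel $H:=\bar\rho V-\nabla Q$ up to high frequencies. For each $j\in\{1,\dots,n\}$, pick an index $j'\neq j$ and put $\phi_j=j\lambda x_{j'}$, with $\lambda$ large. Let $\zeta\in\cC_c^\infty$, $0\leq\zeta\leq1$, be equal to $1$ on the support of $H$. Define
$$\varrho=\vartheta\zeta\sum_j\cos\phi_j,\qquad
W=-\frac2\vartheta\sum_j\frac1{j\lambda}\,(e_j\d_{j'}-e_{j'}\d_j)(H_j\sin\phi_j),$$
and
\begin{equation}\label{f}
\rho_0=\bar\rho+\varrho,\qquad U=V+W,\qquad f=\rho_0U-\lambda^{-2}\Delta U-\nabla Q.
\end{equation}
Then $\div U=0$, and $|\log\rho_0|\leq d$ if $\vartheta$ is small. We have
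$$f=(H+\varrho W)+\varrho V+\bar\rho W-\lambda^{-2}\Delta W-\lambda^{-2}\Delta V.$$
The cosine terms of $W$ add up to $-2\vartheta^{-1}\sum_jH_j\cos\phi_j\,e_j$. So the non-oscillating part of $\varrho W$ is exactly $-H$. Consequently,
$$f=-\lambda^{-2}\Delta V+\sum_{\xi\in\Z^n,\ 0<|\xi|\leq2n}\ \sum_{l=0}^3\lambda^{-l}e^{i\lambda\xi\cdot x}f_{\xi,l},$$
where the $f_{\xi,l}\in\cC^\infty_c$ do not depend on $\lambda$, and
$$\|f_{\xi,0}\|_{L_p}\lesssim\vartheta^{-1}\|H\|_{L_p}+\vartheta\|V\|_{L_p}\lesssim\vartheta.$$
For $h\in\cC_c^\infty$ and $\xi$ as above, we have
$$\limsup_{\lambda\to\infty}\lambda^{1-2\gamma}\|e^{i\lambda\xi\cdot x}h\|_B\lesssim\|h\|_{L_p}.$$
Indeed, there is a bounded number of dyadic blocks with $2^j\sim\lambda$, each of $L_p$ norm $\lesssim\|h\|_{L_p}$. By the Hausdorff-Young inequality, the other blocks have norm $O(2^{jn(1-1/p)}\max(2^j,\lambda)^{-m})$ for every $m$, and are negligible.

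Since $W\rightharpoonup0$, we also have $\liminf\|U\|_{L_p}\geq1$. Fixing $\lambda$ large, we conclude that $U\neq0$ and
\begin{equation}\label{ratio}
\lambda^{1-2\gamma}\|f\|_B\leq C\vartheta\|U\|_{L_p},\qquad C=C(n,p).
\end{equation}
This inequality is invariant under translations and dyadic dilations, with $\lambda$ and $Q$ rescaled accordingly. Moreover, $f$ only involves the values of $\rho_0$ on the support of $U$. We may therefore place the examples for a sequence $\vartheta\to0$ in disjoint balls shrinking to the origin, and set $\rho_0=1$ elsewhere. For this \emph{single} density, \eqref{f} and \eqref{ratio} hold with arbitrarily small $\vartheta$. If $p=\infty$, the density is continuous, because $\bar\rho=1$ and $|\varrho|\leq n\vartheta$.

\subsubsection*{Step 3: the evolution problem}

Take $m_0=\PP f$. It is nonzero, since $\int f\cdot U\,dx>0$. Let $\kappa$ be the lower limit in Theorem \ref{th:optimal} for this $m_0$, and assume that it is finite. By the energy inequality, $z^\eps=u^\eps/\eps$ is bounded in $L_\infty(\R_+;L_2)$, and $\nabla z^\eps$ is bounded in $L_2(\R_+;L_2)$. A subsequence converges weakly to some $z$ with $\|z(t)\|_{L_p}\leq\kappa t^{\gamma-1/2}$.

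Since $\rho^\eps-\rho_0=-\div\int_0^t\rho^\eps u^\eps\,dt'$ is $O(\eps t)$ in $H^{-1}$, we may pass to the limit in \eqref{weak} divided by $\eps$. So $z$ solves
$$\d_t(\rho_0z)-\Delta z+\nabla P=0$$
with initial momentum $m_0$. The divergence-free field $\widehat z=\lambda^2\int_0^\infty e^{-\lambda^2t}z\,dt\in H^1$ then satisfies $\PP(\rho_0\widehat z)-\lambda^{-2}\Delta\widehat z=m_0$. So does $U$, and testing the difference with $\widehat z-U$ gives $\widehat z=U$. Therefore $\|U\|_{L_p}\lesssim\kappa\lambda^{1-2\gamma}$.

By \eqref{ratio}, $\|m_0\|_B\lesssim\|f\|_B\lesssim\vartheta\kappa$. It remains to take $\vartheta$ small and to normalize $m_0$. \qed

\appendix
\section{Appendix}

We first study the flow of a field $v\in E_p(T)$. Such a field belongs to $L_{1,\rm loc}((0,T);C^1_b)$. For $t,t'>0$, let $\Phi_{t,t'}(x)$ be the position at time $t$ of the particle located at $x$ at time $t'$. The maps $\Phi_{t,t'}$ are measure preserving $C^1$ diffeomorphisms.

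\begin{lem}\label{l:flow}
For $0<\nu\leq1/4$, there is $\eta_\nu>0$ such that if $\|v\|_{E_p(T)}\leq\eta_\nu$, then for $0<t'\leq t<T$,
\begin{equation}\label{flow}
\|\nabla\Phi_{t,t'}\|_{L_\infty},\ \|\nabla\Phi_{t',t}\|_{L_\infty}\leq2(t/t')^\nu,\qquad|\Phi_{t',t}(x)-x|\leq\sqrt{t-t'}.
\end{equation}
The uniform limit $\Psi_t=\lim_{t'\to0}\Phi_{t',t}$ exists and preserves the measure, and
\begin{equation}\label{holder}
|\Psi_t(x)-\Psi_{t'}(x')|\leq4(1+t)^\nu h^{1/2}\quad\hbox{if }\ h:=|(t-t',x-x')|_*\leq1.
\end{equation}
For $\rho_0\in L_\infty$, the function $\rho(t)=\rho_0\circ\Psi_t$ solves $\d_t\rho+\div(\rho v)=0$ with datum $\rho_0$.
\end{lem}

\begin{proof}
By \eqref{E3} and \eqref{E1},
$$\int_{t'}^t\|\nabla v\|_{L_\infty}\lesssim\eta_\nu\bigl(1+\log(t/t')\bigr),\qquad\int_{t'}^t\|v\|_{L_\infty}\lesssim\eta_\nu\sqrt{t-t'}.$$
This gives \eqref{flow}, the existence of $\Psi_t$, and $|\Psi_t-\Phi_{t',t}|\leq\sqrt{t'}$. Passing to the limit in $\int\phi\circ\Phi_{t',t}=\int\phi$, for $\phi\in\cC_c$, shows that $\Psi_t$ preserves the measure.

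If $0<|x-y|\leq1$, take $\sigma=\min(t,|x-y|^2)$. Then
$$|\Psi_t(x)-\Psi_t(y)|\leq2\sqrt\sigma+2(t/\sigma)^\nu|x-y|\leq4(1+t)^\nu|x-y|^{1/2}.$$
Since $\Psi_t=\Psi_{t'}\circ\Phi_{t',t}$ and $|\Phi_{t',t}(x)-x'|\leq h$, we get \eqref{holder}.

Finally, $\rho(t)=\rho(t')\circ\Phi_{t',t}$ solves the equation for positive times. Approximating $\rho_0$ by continuous functions shows that $\rho(t)\to\rho_0$ in $L_{1,\rm loc}$ as $t\to0$.
\end{proof}

Next comes the identity used for the stability estimates.

\begin{lem}\label{l:magic}
Let $\|v\|_{E_p(T)}\leq\eta_{1/4}$ and $g\in X_p(T)$, and write $Df=\d_tf+\div(vf)$. Let $\theta$ be a bounded solution of $D\theta=\div g$ with $\theta(0)=0$. Then $\theta=\div Z$ for a field $Z$ such that
$$\|Z(t)\|_{L_p}\lesssim t^{1/2}\|g\|_{p,t}$$
and, for all scalar $f\in W^1_{2,\rm loc}((0,T)\times\R^n)$,
\begin{equation}\label{magic}
D(\theta f+Z\cdot\nabla f)=\div(Z\,Df+gf)\quad\hbox{in }\ (0,T)\times\R^n.
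\end{equation}
In particular, $\theta=0$ if $g=0$.
\end{lem}

\begin{proof}
Let $U_{t,t'}g=((g\cdot\nabla)\Phi_{t,t'})\circ\Phi_{t',t}$ be the push-forward of vector fields. For $t'\leq t$, its norm on $L_p$ is at most $2(t/t')^{1/4}$. By the Cauchy-Schwarz inequality,
$$Z(t):=\int_0^tU_{t,t'}g(t')\,dt'$$
satisfies the stated bound. Differentiating along the trajectories gives, for positive times,
\begin{equation}\label{DZ}
DZ=Z\cdot\nabla v+g.
\end{equation}
We use the weakly continuous representative of $\theta$. For $\eps>0$, we have $\theta(\eps)=\div R_\eps$, where $R_\eps=\int_0^\eps(g-\theta v)\,dt$ is $O(\eps^{1/2})$ in $L_p$. Given $\phi\in\cC_c^\infty(\R^n)$, the function $(t',x)\mapsto\phi(\Phi_{t,t'}(x))$ is Lipschitz and compactly supported on $[\eps,t]\times\R^n$, and is constant along trajectories. Using it as a test function, we get
$$\int\theta(t)\phi\,dx=-\int\Bigl(U_{t,\eps}R_\eps+\int_\eps^tU_{t,t'}g(t')\,dt'\Bigr)\cdot\nabla\phi\,dx.$$
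As $\|U_{t,\eps}R_\eps\|_{L_p}=O(\eps^{1/4})$, letting $\eps\to0$ yields $\theta=\div Z$.

Now let $f$ be smooth. Then $D\d_jf=\d_jDf-\d_jv\cdot\nabla f$. The last term cancels the stretching term of \eqref{DZ}, so that
$$D(Z\cdot\nabla f)=g\cdot\nabla f+Z\cdot\nabla Df.$$
On the other hand, $D(\theta f)=f\div g+(\div Z)\,Df$. Adding the two relations gives \eqref{magic}. The general case follows by density, since $Df=\d_tf+v\cdot\nabla f$, the functions $\theta,v$ are locally bounded, and $Z,g$ are locally square integrable.
\end{proof}

We end with the properties of $\cT$, which follow from classical singular integral theory.

\begin{lem}\label{l:T}
We have $\cT=\PP+\mathcal K$, where $\PP$ and $\mathcal K$ are singular integrals in $x$ and in $(t,x)$ respectively. Away from the origin, their kernels are bounded by $C|x|^{-n}$ and $C|(t,x)|_*^{-n-2}$. The function $p\mapsto\Lambda_p$ is continuous on $(1,\infty)$, with $\Lambda_2=1$ and $1\leq\Lambda_p\leq C_np$ for $p\geq2$.
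\end{lem}

\begin{proof}
The operator $\mathcal K=\Delta\cW$ is the time convolution with $1_{t>0}(\Delta-\nabla\div)e^{t\Delta}$. Its kernel consists of second derivatives of the heat kernel, which gives the pointwise bound.

By the Calder\'on-Zygmund theorem and its parabolic version \cite{FR}, $\PP$ and $\mathcal K$ are bounded on $L_p(\R^{1+n})$ for $1<p<\infty$, with norm $O(p)$ as $p\to\infty$. Moreover, $\|\d_t(\Delta-\nabla\div)e^{t\Delta}\|_{L_p\to L_p}\leq C_nt^{-2}$. So the operator-valued kernel of $\mathcal K$ satisfies H\"ormander's condition in $t$, uniformly in $p$. By \cite{BCP}, $\mathcal K$ is bounded on $L_2(\R;L_p)$, which gives \eqref{MR}. For $p\geq4$, its weak $(1,1)$ bound in time is $O(p)$, and Marcinkiewicz interpolation between the time exponents $1$ and $p$ gives $\Lambda_p=O(p)$.

The symbol of $2\cT-\Id$ is the unitary matrix
$$\frac{i\omega-|\xi|^2}{i\omega+|\xi|^2}\,\PP(\xi)-(\Id-\PP(\xi)).$$
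Hence $\Lambda_2=1$, and testing on gradients gives $\Lambda_p\geq1$. By the Riesz-Thorin theorem for mixed norms, $\log\Lambda_p$ is a convex function of $1/p$, and is therefore continuous.
\end{proof}

\end{document}
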